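\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ul[1]{\underline{#1}}
\newcommand\btau{{\boldsymbol{\tau}}}
\newcommand\bsigma{{\boldsymbol{\sigma}}}
\newcommand\bE{\mathbf{E}}
\newcommand\bu{\mathbf{u}}
\newcommand\bg{\mathbf{g}}
\newcommand\scrM{\mathscr{M}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fU{\mathfrak{U}}
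\newcommand\fV{\mathfrak{V}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\GG{\mathbb{G}}
\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\gp{{\mathrm{gp}}}
\newcommand\ev{{\mathrm{ev}}}
\newcommand\sch{{\mathrm{sch}}}
\newcommand\virt{{\mathrm{virt}}}
\newcommand\tors{{\mathrm{tors}}}
\newcommand\red{{\mathrm{red}}}
\newcommand\ob{\operatorname{ob}}
\newcommand\lc{\operatorname{lc}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Int{\operatorname{Int}}
\newcommand\coker{\operatorname{coker}}

\begin{document}

\title{Obstructions to gluing punctured logarithmic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
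We determine the space of logarithmic gluings of a collection of punctured log
maps, over any base and with no transversality hypothesis. Over a log point, it
is non-empty exactly when the glued tropical type is realizable and an explicit
obstruction vanishes. It is then a disjoint union of copies of a monomial fat
point, and all such unions occur. This completes two theorems of Gross. We then
give a necessary and sufficient condition for Gross's gluing formula to hold for
all simple normal crossings pairs with a given simplicial dual complex. The
condition is finite and explicit in genus zero, and in every genus when all
edges are split.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The degeneration formulae of Li--Ruan \cite{LR} and Jun Li \cite{Li} rest on a
simple geometric fact. Two curves meeting a smooth divisor at the same point,
with the same tangency, can always be glued, and the multiplicity of the gluing
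depends only on the tangency. As a consequence, the virtual class of the glued
moduli space is a multiple of the pull-back of a product of virtual classes along
a diagonal. Logarithmic Gromov-Witten theory \cite{AC,Chen,GS} admits targets
with strata of any codimension, and for these both the fact and its consequence
can fail. Our aim is to say exactly what replaces the fact, and exactly when the
consequence survives.

We use the language of Abramovich, Chen, Gross and Siebert \cite{ACGSI,ACGSII},
recalled in \S\ref{sec:prelim}. Let $X$ be projective and log smooth over $B$,
where $B$ is a point or the standard log point. Cutting a decorated tropical type
$\btau$, with graph $G$, along a set of edges $\bE$ produces types
$\btau_1,\ldots,\btau_r$. The resulting map of moduli spaces factors as
\[
\scrM(X,\btau)\xrightarrow{\ \phi'\ }\scrM^{\sch}(X,\btau)\longrightarrow
\prod_{i=1}^r\scrM(X,\btau_i).
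\]
The middle space consists of the tuples whose underlying maps glue. It is pulled
back from the diagonal $\Delta$ of the product of the \emph{gluing strata}
$X_{\bsigma(E)}$, $E\in\bE$. The direct analogue of the classical formula is
\begin{equation}\label{eq:formula}
\phi'_*[\scrM(X,\btau)]^{\virt}
=\mu\cdot\Delta^!\Big(\prod_{i=1}^r[\scrM(X,\btau_i)]^{\virt}\Big),
\end{equation}
with $\mu$ a multiplicity computed tropically.

Kim, Lho and Ruddat \cite{KLR} proved \eqref{eq:formula} for gluing along a
smooth divisor. Parker \cite{Parker} and Ranganathan \cite[\S6.5.2]{Ra} observed
that gluing stays simple in genus zero if there are at worst triple points. Other
work changes the shape of the formula in order to go further. Wu \cite{Wu} sums
over degenerate types when the gluing strata are toric. Ranganathan \cite{Ra} and
Maulik--Ranganathan \cite{MR} expand the target and blow up the evaluation
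spaces. Herr, Holmes and Spelier \cite{HHS} prove splitting and loop theorems in
logarithmic Chow groups for their pierced maps. The unmodified formula
\eqref{eq:formula} is the easiest to apply, see for instance \cite[\S8]{Gr} and
\cite{Jo}, but only sufficient conditions for it have been available.

The most general of these is due to Gross \cite{Gr}, and comes from a study of
single curves. Take basic punctured maps $f_i$ of type $\tau_i$ over log points
$\Spec(Q_i\to\kappa)$, with $\kappa$ algebraically closed. Suppose their
underlying maps glue, and let $W$ be the scheme of their logarithmic gluings.
Gross defines a map of lattices $\Psi$, the \emph{tropical gluing map}, and sets
$\mu=|(\coker\Psi)_{\tors}|$. For $\tau$ realizable he proves
\cite[Thms.~1.1, 1.2]{Gr} that $W$ has $\mu$ connected components if it is
non-empty, and that it is non-empty in the \emph{tropically transverse} case,
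where $\coker\Psi$ is finite. He deduces \eqref{eq:formula} when, in addition,
the gluing strata are non-singular and the evaluation map is flat. This leaves
open the scheme structure of $W$, its non-emptiness in general, and the true range
of \eqref{eq:formula}.

In \S\ref{sec:four point} and \S\ref{sec:one family} we compute $W$ completely.
The leading coefficients of the $f_i$ at the points being glued define an element
\[
\ob\in\Hom(\ker\Psi^t,\kappa^\times)=(\coker\Psi)\otimes\kappa^\times .
\]
Our first result, Theorem \ref{thm:point}, does not assume that $\tau$ is
realizable.

\begin{theorem}\label{thm:A}
$W$ is non-empty if and only if $\tau$ is realizable and $\ob=1$. In that case
$W$ is a disjoint union of $\mu$ copies of $\Spec\kappa[Q]/(I)$. Here $Q$ is the
basic monoid of $\tau$, and $I$ is the ideal generated by the non-zero elements of
the $Q_i$ and the lengths of the edges in $\bE$.
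\end{theorem}

This is the fibre of a statement about arbitrary families, Theorem
\ref{thm:family}, which gives binomial equations for $W$ over any base and for any
fs target. The idea of the obstruction is not ours. For a single curve and a
simple normal crossings divisor, the same ratios of leading coefficients appear in
work of Farajzadeh-Tehrani \cite{FT}. Their triviality is part of his definition
of a symplectic log curve, which he compares with the algebraic one. The
non-reduced structure was computed in one example in \cite[Ex.~4.5]{Gr}.

We next show that nothing more can be said in general. Over the standard log
point, part of the obstruction vanishes automatically, and we call $\tau$
\emph{transverse over $B$} if nothing else is left (Definition
\ref{def:transverse}). For $B=\Spec\kk$ this is tropical transversality. To
produce projective examples, we ask that the tropicalization $\Sigma(X)$ be
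\emph{of toric origin} (Definition \ref{def:origin}). This holds for every simple
normal crossings pair whose boundary components have connected intersections, for
toric varieties, and for toric degenerations of toric varieties. Corollary
\ref{cor:converse} and Theorem \ref{thm:universal} give:

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item Let $\tau$ be realizable over $B$. If $\tau$ is transverse over $B$, then
$W$ is always non-empty. If not, and $\Sigma(X)$ is of toric origin, then $W$ is
empty for some stable maps to a projective target with the same tropicalization.
\item Every $\mu\ge1$, every sharp fs monoid $Q\ne0$ and every proper ideal
$I\subset Q$ with finite complement occur together in Theorem \ref{thm:A}. This
already happens in genus zero, with one edge in $\bE$ and a simple normal
crossings target.
\end{enumerate}
\end{theorem}

In \S\ref{sec:moduli} and \S\ref{sec:range} we turn to \eqref{eq:formula}. A
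\emph{matching type} $\omega$ is a tuple of degenerations $\omega_i$ of the
$\tau_i$ in which the two halves of each $E\in\bE$ lie in the same cone
$\bsigma_\omega(E)$. Put
\[
d(\omega)=\sum_{i=1}^r(\dim\omega_i-\dim\tau_i),\qquad
c(\omega)=\sum_{E\in\bE}\big(\dim\bsigma_\omega(E)-\dim\bsigma(E)\big).
\]
Flatness of the evaluation map forces $d\ge2c$, by \cite[Thm.~5.3]{Gr}. The right
condition turns out to be $d>c$, as Theorem \ref{thm:range} shows:

\begin{theorem}\label{thm:C}
Let $\tau$ be realizable over $B$, with non-singular gluing strata. Suppose that
$\tau$ is transverse over $B$ and $d(\omega)>c(\omega)$ for all matching types
$\omega\neq\tau$. Then \eqref{eq:formula} holds.

Conversely, suppose that one of these two conditions fails and that $\Sigma(X)$ is
of toric origin. Then \eqref{eq:formula} is false for some projective target with
the same tropicalization and some choice of curve classes. It stays false if $\mu$
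is replaced by any other non-zero number.
\end{theorem}

For a particular target, the inequality is needed only for contractions of the
types that actually occur. In the two main cases it can be replaced by a finite
check, Theorem \ref{thm:explicit}:

\begin{theorem}\label{thm:D}
If $G$ is a tree, the inequality of Theorem \ref{thm:C} holds if and only if no
gluing stratum contains a stratum of codimension two. If $G$ is arbitrary and all
its edges are split, it holds if and only if, in addition, $\tau$ has no boundary
circuit.
\end{theorem}

Roughly, a boundary circuit is a closed path in $G$ which can be followed inside
the boundaries of the corresponding strata; see Definition \ref{def:circuit}. In
particular, the triple point situation of Parker and Ranganathan marks the exact
limit of \eqref{eq:formula} in genus zero.

There are two limits to these results. We do not give a corrected formula outside
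the range of Theorem \ref{thm:C}. Also, if $\Sigma(X)$ is not of toric origin, we
prove the converse statements only for maps to the Artin fan.

\medskip

\emph{Conventions}: The ground field $\kk$ is algebraically closed of
characteristic zero, and Chow groups have rational coefficients. A log scheme $Y$
has underlying scheme $\ul Y$ and structure map $\alpha:\cM_Y\to\cO_Y$. Products
are over $\Spec\kk$. For a monoid $P$ we put $P^*=\Hom(P,\ZZ)$ and
$P^\vee_\RR=\Hom(P,\RR_{\ge0})$. For a finitely generated abelian group $A$ we put
$D(A)=\Spec\kk[A]$. Results of \cite{ACGSII} are numbered as they are quoted in
\cite{Gr}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Punctured maps and their types}

A punctured curve $C^\circ$ over an fs log scheme $T$ comes with a log smooth
curve $C/T$ and inclusions $\cM_C\subseteq\cM_{C^\circ}\subseteq\cM_C^\gp$. The
first is an equality away from the punctured sections. Let $x$ be a local
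coordinate along such a section $p$, and $s_x\in\cM_C$ its canonical lift. Every
germ of $\cM_C^\gp$ along $p$ can be written uniquely as
\begin{equation}\label{eq:lc}
s=a\,h\,s_x^n,\qquad a\in\cM_T^\gp,\quad h\in\cO_C^\times,\quad p^*h=1,\quad n\in\ZZ.
\end{equation}
We call $n$ the \emph{order} of $s$ and $\lc_x(s):=a$ its \emph{leading
coefficient}. If $s\in\cM_{C^\circ}$, then $a\in\cM_T$ by the definition of a
puncturing.

A punctured map $f:C^\circ/T\to X$ is \emph{pre-stable} if $\cM_{C^\circ}$ is
generated by $\cM_C$ and the image of $f^\flat$. It is then determined by $C/T$,
the map $\ul f$ and the homomorphism $f^\flat:\ul f^*\cM_X\to\cM_C^\gp$. Its
\emph{contact order} at $p$ sends a germ of $\overline\cM_X^\gp$ to the order of
the pull-back of any lift. Each pre-stable map is uniquely the pull-back of a basic
one with the same underlying map \cite[Prop.~2.35]{ACGSII}. Thus logarithmic
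morphisms from $T$ to a moduli stack of basic maps classify maps over $T$, basic or
not.

Outside \S\ref{sec:four point} and \S\ref{sec:one family}, a \emph{target} is a
connected, projective, log smooth $X\to B$ with Zariski log structure, such that
$\overline\cM_X^\gp\otimes\QQ$ is globally generated. The base $B$ is $\Spec\kk$ or
the standard log point; the second case covers central fibres of degenerations. In
that case $\delta\in\Gamma(X,\overline\cM_X)$ is the image of the generator of
$\overline\cM_B$, also viewed as a function on $\Sigma(X)$. For $B=\Spec\kk$ we put
$\delta=0$.

A cone $\sigma\in\Sigma(X)$ corresponds to a locally closed stratum
$X_\sigma^\circ$, with closure $X_\sigma$ and ghost monoid $P_\sigma$. We put
$\partial X_\sigma=X_\sigma\smallsetminus X^\circ_\sigma$. The map $X\to\cX$ to the
relative Artin fan is strict and smooth of relative dimension $\dim X$. The stratum
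$X_\sigma^\circ$ is the preimage of a one-point stratum $BT_\sigma$ of $\cX$, where
\[
T_\sigma=D(P_\sigma^\gp/\ZZ\delta).
\]
An automorphism $t\in T_\sigma$ of this point acts on the pulled-back log structure
by $s\mapsto t(\bar s)s$.

A \emph{type} $\tau=(G,\bg,\bsigma,\bu)$ records a graph, the genera of its
vertices, a cone for each vertex, edge and leg, and contact orders. A
\emph{decorated type} $\btau$ also records a curve class at each vertex. We call
$\tau$ \emph{realizable} if it is the type of a tropical map to $\Sigma(X)$. The
tropical maps of this type then form the interior of a cone, again written $\tau$,
which is dual to the basic monoid. A realizable type is \emph{realizable over $B$}
if $\delta$ vanishes on all its contact orders, see \cite[Prop.~3.29]{ACGSII}.

We write $\scrM(X,\btau)$ and $\fM(\cX,\tau)$ for the stacks of marked stable maps
to $X$ and marked pre-stable maps to $\cX$, defined over $B$. Primes denote the
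weakly marked versions. For $\tau$ realizable over $B$ we need the following facts;
see \cite[Props.~3.29, 3.30, 3.33, Rem.~3.31]{ACGSII} and the proof of
\cite[Thm.~5.3]{Gr}.
\begin{itemize}
\item[(M1)] $\fM(\cX,\tau)$ is reduced and pure-dimensional, and is cut out in
$\fM'(\cX,\tau)$ by a nilpotent ideal.
\item[(M2)] Let $\omega\to\tau$ be a contraction with $\omega$ realizable over $B$.
The maps of type $\omega$ form a non-empty, reduced, locally closed substack
$U_\omega\subseteq\fM(\cX,\tau)$ of pure codimension $\dim\omega-\dim\tau$. This
number is positive unless $\omega=\tau$. These substacks cover $\fM(\cX,\tau)$, and
near a point of $U_\omega$ only contractions of $\omega$ occur.
\end{itemize}

\subsection{Splitting and schematic gluing}

\begin{notation}\label{not:gluing}
Fix a type $\tau$ and a set $\bE$ of edges of its graph $G$, with $E\in\bE$
oriented from $v_E$ to $v_E'$. Cutting these edges gives types
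$\tau_1,\ldots,\tau_r$, which we take to be realizable, with basic monoids $Q_i$.
A vertex $v$ belongs to $\tau_{i(v)}$, and its position is a linear function
$\ev_v$ on $Q_{i(v)}^*$. With $P_E=P_{\bsigma(E)}$, the tropical gluing map of
\cite[Def.~4.2]{Gr} is
\begin{align*}
\Psi:\bigoplus_iQ_i^*\oplus\ZZ^{\bE}&\longrightarrow\bigoplus_{E\in\bE}P_E^*,\\
\big((q_i),(\ell_E)\big)&\longmapsto
\big(\ev_{v_E}(q_{i(v_E)})+\ell_E\bu(E)-\ev_{v'_E}(q_{i(v'_E)})\big)_{E}.
\end{align*}
We put $\mu=|(\coker\Psi)_\tors|$ and $K=\ker\Psi^t\subseteq\bigoplus_EP_E^\gp$.
\end{notation}

A tropical map of type $\tau$ consists of maps of the types $\tau_i$ and positive
lengths $\ell_E$ for which the ends match. Hence $\tau$ is realizable if and only
if $\ker\Psi_\RR$ meets the interior of $\prod_i\tau_i\times\RR_{\ge0}^\bE$. Its
cone is then the intersection of $\ker\Psi_\RR$ with this product.

Suppose $\tau$ is realizable over $B$. The stack $\fM^\ev(\cX,\tau_i)$ adds to a
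map a lift to $\ul X$ of its value at each puncture coming from $\bE$. The stack
$\fM^\ev(\cX,\tau)$ does the same at the nodes in $\bE$. Put
$\fP=\prod_i\fM^\ev(\cX,\tau_i)$. By \cite[Thm.~5.1]{Gr}, which rests on
\cite[\S5]{ACGSII}, there is a diagram of ordinary stacks with Cartesian squares
\[
\xymatrix@C=30pt{
\scrM(X,\btau)\ar[r]^{\phi'}\ar[d]&\scrM^\sch(X,\btau)\ar[r]\ar[d]&
\prod_i\scrM(X,\btau_i)\ar[d]^{\hat\varepsilon}\\
\fM^\ev(\cX,\tau)\ar[r]^{\phi}&\fM^\sch\ar[r]\ar[d]&\fP\ar[d]\\
&\prod_{E}X_{\bsigma(E)}\ar[r]^{\Delta}&\prod_EX_{\bsigma(E)}^2
}
\]
in which $\phi$ is finite and representable. The map $\hat\varepsilon$ has a
perfect obstruction theory. Its obstruction spaces are
$\bigoplus_iH^1(C_i,f_i^*\Theta_{X/B}(-Z_i))$, where $Z_i$ is the sum of the
punctures on $C_i$ coming from $\bE$. It pulls back to the obstruction theory
defining $[\scrM(X,\btau)]^\virt$, see \cite[\S4.2, Thm.~5.19]{ACGSII}.

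\section{A four-point lemma: zero loci in log schemes}\label{sec:four point}

Let $Y$ be an fs log scheme and $\theta:\Lambda\to\cM_Y^\gp$ a homomorphism, where
$\Lambda$ is a sheaf of abelian groups locally generated by finitely many sections.
The \emph{zero locus} $Z(\theta)$ is the functor sending an fs log scheme $T$ to
the set of $g:T\to Y$ with $g^\flat\circ\theta=1$.

\'Etale locally near a geometric point $\bar y$, choose a chart $\beta:P\to\cM_Y$
with $P=\overline\cM_{Y,\bar y}$. Replace $\Lambda$ by a lattice surjecting onto
it. After shrinking $Y$ we may write
\[
\theta(\lambda)=\chi(\lambda)\,\beta(\bar\theta\lambda),\qquad
\bar\theta:\Lambda\to P^\gp,\quad \chi:\Lambda\to\Gamma(Y,\cO_Y^\times).
\]
Put $\tau=P^\vee_\RR\cap\ker\bar\theta^t_\RR$, and let $R\subseteq P^\gp$ be the
monoid of elements which are non-negative on $\tau$. By duality of cones, $R$ is
the saturation of $P+\bar\theta(\Lambda)$.

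\begin{lemma}\label{lem:equations}
$Z(\theta)$ is represented by an fs log scheme finite over $Y$. Locally it is
\begin{equation}\label{eq:equations}
\Spec_Y\ \cO_Y[R]\big/\big(z^p-\alpha\beta(p),\ \chi(\lambda)z^{\bar\theta\lambda}-1
\ \big|\ p\in P,\ \lambda\in\Lambda\big),
\end{equation}
with the log structure defined by $R$.
\end{lemma}

\begin{proof}
A morphism from $T$ to \eqref{eq:equations} consists of $\ul g:\ul T\to\ul Y$ and a
homomorphism $\psi:R\to\Gamma(T,\cM_T)$ such that
\[
\alpha\psi(p)=\ul g^*\alpha\beta(p),\qquad
\psi(\bar\theta\lambda)=\ul g^*\chi(\lambda)^{-1}.
\]
The first condition says that $\ul g$ and $\psi|_P$ define a logarithmic morphism
$g:T\to Y$. This determines $\psi$, since $R^\gp=P^\gp$. The second says that
$g^\flat\theta=1$. Conversely, suppose $g^\flat\theta=1$. Then $g^\flat\beta^\gp$
takes $P+\bar\theta(\Lambda)$ into $\cM_T$, and so takes $R$ into $\cM_T$, because
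$\cM_T$ is saturated. Thus \eqref{eq:equations} represents $Z(\theta)$.

In \eqref{eq:equations}, the monomials from $P+\bar\theta(\Lambda)$ lie in the
image of $\cO_Y$, and $\kk[R]$ is finite over $\kk[P+\bar\theta(\Lambda)]$. This
gives finiteness. The local models glue by their universal property.
\end{proof}

Put $K=\ker\bar\theta$ and $A=(\coker\bar\theta)_\tors$. The restriction
\[
\ob:=\theta|_K=\chi|_K:K\to\Gamma(Y,\cO_Y^\times)
\]
does not depend on the chart. Let $Y_1\subseteq\ul Y$ be the closed subscheme
defined by $\ob=1$.

\begin{lemma}\label{lem:hollow}
Suppose that $\alpha\beta(p)=0$ for all non-zero $p\in P$.
\begin{enumerate}
\item If $\tau$ does not meet the interior of $P_\RR^\vee$, then $Z(\theta)$ is
empty.
\item Otherwise, put $Q=R/R^\times$ and let $I\subseteq Q$ be the ideal generated
by the image of $P\smallsetminus\{0\}$. Then $I$ is a proper ideal with finite
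complement, and
\[
Z(\theta)\cong F\times\Spec\kk[Q]/(I),
\]
where $F$ is a $D(A)$-torsor over $Y_1$ and the log structure is defined by $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\tau$ lies in a proper face, so some non-zero $p\in P$ vanishes on
$\tau$. Then $z^p$ is both invertible and zero in \eqref{eq:equations}.

(2) No non-zero element of $P$ vanishes on $\tau$, so $0\notin I$. Every non-zero
element of $Q$ has a multiple in the image of $P\smallsetminus\{0\}$, so
$Q\smallsetminus I$ is finite.

The cone $\tau$ now spans $\ker\bar\theta^t_\RR$. Hence $H:=R^\times$ is the
saturation of the sublattice $\bar\theta(\Lambda)$, and $H/\bar\theta(\Lambda)=A$.
Since $P^\gp/H$ is free, we can split $R\cong H\oplus Q$. The relations $z^p=0$
generate the ideal $(I)$, and the other relations involve only $H$. This gives the
product decomposition, with
\[
F=\Spec_Y\cO_Y[H]\big/\big(\chi(\lambda)z^{\bar\theta\lambda}-1\big).
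\]
The relations with $\lambda\in K$ cut out $Y_1$. Over $Y_1$, the homomorphism
$\chi^{-1}$ descends to a section of $D(\bar\theta(\Lambda))$. Then $F$ is the
pull-back along this section of the $D(A)$-torsor $D(H)\to D(\bar\theta(\Lambda))$.
\end{proof}

\begin{remark}
Let $f_j:W_j\to W_0$, $j=1,2$, be morphisms of fs log points over one field. Their
fs fibre product is the zero locus of
$f_1^\flat/f_2^\flat:\overline\cM^\gp_{W_0}\to\cM^\gp_{W_1\times W_2}$. So Lemma
\ref{lem:hollow} determines it, and in particular turns the sufficient condition
for non-emptiness in \cite[Lem.~3.4]{Gr} into a necessary and sufficient one.
\end{remark}

\section{Gluing one family of curves}\label{sec:one family}

In this section $X$ may be any scheme or algebraic stack with an fs log structure.

\begin{definition}\label{def:schematic}
A \emph{schematic gluing} over an fs log scheme $S$ consists of:
\begin{enumerate}
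\item a pre-stable punctured map $\tilde f:\widetilde C^\circ/S\to X$, whose fibres
may be disconnected;
\item distinct punctured sections $p_E,p_E'$, for $E$ in a finite set $\bE$;
\item a factorization of the map underlying $\tilde f$ as $\ul f\circ\nu$, where
$\nu:\ul{\widetilde C}\to\ul C$ identifies $p_E$ and $p'_E$ to a nodal section
$q_E$.
\end{enumerate}
We require the contact orders at $p_E$ and $p'_E$ to be opposite, and write $\bu(E)$
for the one at $p_E$.

The \emph{space of gluings} $W$ is the following functor on fs log schemes. A
$T$-point is a morphism $g:T\to S$, a pre-stable punctured map over $T$ with
underlying map $\ul f_T$, and an identification of its splitting at the $q_E$ with
$g^*\tilde f$ which is the identity on underlying maps.
\end{definition}

For example, let $X$ be a target, and take families $W_i\to\scrM'(X,\btau_i)$. Let
$S\subseteq\prod_iW_i$ be the strict closed subscheme where the evaluations agree.
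Then
\[
W=\scrM'(X,\btau)\times_{\prod_i\scrM'(X,\btau_i)}\prod_iW_i,
\]
which for log points $W_i$ is \cite[Def.~4.1]{Gr}. It makes no difference whether
the maps are taken over $B$ or over $\Spec\kk$, by \cite[Prop.~2.6]{Gr}.

We now express $W$ as a zero locus. Let $\cN_E$ be the log structure on $\ul S$
with ghost sheaf $\NN$ attached to the line bundle
\[
p_E^*\Omega_{\ul{\widetilde C}/\ul S}\otimes (p'_E)^*\Omega_{\ul{\widetilde C}/\ul S}
\]
and its zero map to $\cO_S$. Let $S^\dagger$ be $\ul S$ with the direct sum of
$\cM_S$ and all the $\cN_E$. Coordinates $x$ along $p_E$ and $y$ along $p'_E$ give
a local generator $\rho_E=dx\otimes dy$ of $\cN_E$. Put
$\Lambda=\bigoplus_E(\ul f\circ q_E)^{-1}\overline\cM_X^\gp$. For a germ $m$ of the
summand indexed by $E$, choose a lift $s\in\ul f^*\cM_X^\gp$ and set
\begin{equation}\label{eq:theta}
\theta(m)=\lc_x(\tilde f^\flat s)\cdot\rho_E^{\langle\bu(E),m\rangle}\cdot
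\lc_y(\tilde f^\flat s)^{-1}\ \in\ \cM^\gp_{S^\dagger}.
\end{equation}

This does not depend on the lift, since a unit on $\ul C$ has the same value at
$p_E$ and $p'_E$. Put $n=\langle\bu(E),m\rangle$. Multiplying $x$ by a unit with
value $b$ along $p_E$ multiplies the first factor by $b^{-n}$ and the second by
$b^n$. The same cancellation occurs for $y$, where the order is $-n$. So
\eqref{eq:theta} defines a global homomorphism
$\theta:\Lambda\to\cM^\gp_{S^\dagger}$.

\begin{theorem}\label{thm:family}
For every schematic gluing, $W=Z(\theta)$. In particular, $W$ is finite over $S$
and is given locally by the equations \eqref{eq:equations}.
\end{theorem}

\begin{proof}
Fix $g:T\to S$.

\medskip
{\bf Step I.} \emph{Gluing the domain.} Making a pre-stable curve over $\ul T$ into
a log smooth curve over $T$ is the same as mapping its basic log structure to
$\cM_T$, see \cite{Kato} and \cite[App.~A]{GS}. The basic log structure of
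$\ul C_T$ is the direct sum of that of $\ul{\widetilde C}_T$ and the pull-backs of
the $\cN_E$. Splitting the curve corresponds to restricting to the first summand.
Hence the log smooth curves $C/T$ whose splitting is identified with
$\widetilde C_T$ have no automorphisms, and correspond to the lifts of $g$ to
$T\to S^\dagger$.

Fix such a lift, and write $\rho\in\cM_T$ for the image of $\rho_E$. Near $q_E$,
the sheaf $\cM_C$ is generated by $\cM_T$, the units, and sections $s_x,s_y$ with
$s_xs_y=\rho$.

\medskip
{\bf Step II.} \emph{Gluing the map on groups.} A germ of $\cM_C^\gp$ along $q_E$
is uniquely of the form $a\,h\,s_x^n$, with $a\in\cM_T^\gp$ and $h$ a unit equal to
$1$ along $q_E$. Its restrictions to the two branches are $a\,h\,s_x^n$ and
$a\rho^n\,h\,s_y^{-n}$. Giving $h$ is the same as giving a unit on each branch equal
to $1$ along the section. So $\cM_C^\gp\to\nu_*\cM^\gp_{\widetilde C_T}$ is
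injective. Its image consists of the pairs of germs with orders $n,-n$ and leading
coefficients $a,a'$ such that $a'=a\rho^n$. Comparing with \eqref{eq:theta}, we see
that $g^*\tilde f^\flat$ descends to a homomorphism
\[
f^\flat:\ul f_T^*\cM_X\longrightarrow\cM_C^\gp
\]
if and only if $\theta$ pulls back to $1$ on $T$. The descent is unique.

\medskip
{\bf Step III.} \emph{There is no further condition.} Suppose $f^\flat$ exists, and
let $s$ be a germ of $\ul f_T^*\cM_X$ along $q_E$. Both leading coefficients $a,a'$
of $f^\flat s$ lie in $\cM_T$, because $g^*\tilde f$ is a punctured map. Up to a
unit, $f^\flat s=a s_x^n=a's_y^{-n}$. One of $n,-n$ is non-negative, so
$f^\flat s\in\cM_C$. The identity $\alpha(f^\flat s)=\alpha(s)$ holds on the
complement of $q_E$, which is schematically dense, and so holds everywhere. At the
remaining punctures we keep the log structure of $g^*\widetilde C^\circ$. The
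result is a pre-stable punctured map. Its splitting is $g^*\tilde f$, since the two
are pre-stable with the same log curve, the same underlying map and the same
homomorphism on groups.
\end{proof}

Now suppose that $\tilde f$ is the disjoint union of basic maps $f_i$ over log
points $W_i=\Spec(Q_i\to\kappa)$, with $\kappa$ algebraically closed, and that $S$
is the product of the $W_i$ over $\kappa$. Let $\tau_i$ be the type of $f_i$. Let
$\tau$ be obtained by joining the legs at $p_E$ and $p'_E$, and use Notation
\ref{not:gluing}. Then
\[
P=\bigoplus_iQ_i\oplus\NN^\bE,\qquad \Lambda=\bigoplus_EP_E^\gp .
\]
The image of $\lc_x(\tilde f^\flat s)$ in $Q^\gp_{i(v_E)}$ is $\ev_{v_E}^t(m)$, and
similarly at $p'_E$. So \eqref{eq:theta} gives $\bar\theta=\Psi^t$.

If $\lambda=(m_E)\in K$, then $\langle\bu(E),m_E\rangle=0$ for every $E$. The
obstruction therefore needs no coordinates. For any lifts $s_E$ of the $m_E$,
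\begin{equation}\label{eq:ob}
\ob(\lambda)=\prod_{E\in\bE}
\frac{(\tilde f^\flat s_E)|_{p_E}}{(\tilde f^\flat s_E)|_{p'_E}}\ \in\ \kappa^\times .
\end{equation}

\begin{theorem}\label{thm:point}
In this situation, $W$ is non-empty if and only if $\tau$ is realizable and
$\ob=1$. In that case, as a log scheme,
\[
W\cong\Spec\kappa[A]\times_\kappa\Spec\kappa[Q]/(I).
\]
Here $A=(\coker\Psi^t)_\tors$ has order $\mu$, the monoid $Q$ is the basic monoid
of $\tau$, and $I$ is generated by the image of $P\smallsetminus\{0\}$. Thus $W$
has length $\mu\cdot|Q\smallsetminus I|$. It is reduced if and only if $P\to Q$ is
surjective.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:family} and Lemma \ref{lem:hollow}. As explained after
Notation \ref{not:gluing}, the cone in that lemma meets the interior of
$P^\vee_\RR$ exactly when $\tau$ is realizable, and $R/R^\times$ is then the basic
monoid. The torsor $F$ is trivial, as $\kappa$ is algebraically closed. Smith
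normal form gives $|A|=\mu$.

Finally, $W$ is reduced if and only if $I=Q\smallsetminus\{0\}$. This holds if
$P\to Q$ is surjective. Conversely, an irreducible element of $Q$ lying in $I$ is
in the image of $P$, and the irreducible elements generate $Q$.
\end{proof}

\begin{example}
In \cite[Ex.~4.6]{Gr}, the curves $V(x,z,y-\lambda_1w)$ and $V(y,w,\lambda_2x-z)$
are glued at the vertex of the cone $xy=zw$. The group $K$ is generated by the
class of $w/y=x/z$. This pulls back to $\lambda_1^{-1}$ on the first curve and
$\lambda_2^{-1}$ on the second. So $\ob=\lambda_2/\lambda_1$, which recovers the
condition $\lambda_1=\lambda_2$ found there. In \cite[Ex.~4.5]{Gr} we have
$Q=\NN$, and the generators of $P$ map to $w_1w_2,w_1w_2,w_2,w_1$, with $w_1<w_2$.
So $\ul W=\Spec\kk[t]/(t^{w_1})$ whenever it is non-empty.
\end{example}

Now let $X$ and the $f_i$ be defined over $B$.

\begin{definition}\label{def:transverse}
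Put $K_B=K\cap\bigoplus_E\ZZ\delta$. We say that $\tau$ is \emph{transverse over
$B$} (along $\bE$) if $K=K_B$.
\end{definition}

\begin{corollary}\label{cor:transverse}
The obstruction is trivial on $K_B$. Hence $W$ is non-empty if $\tau$ is realizable
and transverse over $B$.
\end{corollary}

\begin{proof}
We may assume that $B$ is the standard log point. Let $t\in\cM_X$ be the image of
a generator of $\cM_B$. Then $f_i^\flat t$ is pulled back from some
$t_i\in\cM_{W_i}$, whose image in $Q_i$ is non-zero. For
$\lambda\in\bigoplus_E\ZZ\delta$, we may use powers of $t$ as lifts in
\eqref{eq:theta}. This gives $\theta(\lambda)=\prod_it_i^{b_i}$ for some integers
$b_i$. If $\lambda\in K$, this has trivial image in $\bigoplus_iQ_i^\gp$, so every
$b_i$ is zero.
\end{proof}

\begin{remark}\label{rem:compare}
Both notions of transversality in \cite{Gr} are covered. That of
\cite[Def.~4.8]{Gr} says $K=0$. In \cite[Thm.~5.9]{Gr}, the central fibre is
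reduced and the restriction of $\Psi$ to the kernels of $\delta$ has finite
cokernel. The second hypothesis makes each component of an element of $K$ a
rational multiple of $\delta$. The first makes $\delta$ primitive. So $K=K_B$.
\end{remark}

\section{Gluing in moduli}\label{sec:moduli}

In this section and the next, $X$ is a target and $\tau$ is realizable over $B$.

\subsection{Matching types}

\begin{definition}
A \emph{matching type} $\omega$ is a tuple of contractions $\omega_i\to\tau_i$, with
each $\omega_i$ realizable over $B$, such that the two legs coming from each
$E\in\bE$ have the same cone $\bsigma_\omega(E)$. We also write $\omega$ for the
type obtained by joining these legs, which need not be realizable. Put
\[
d_i=\dim\omega_i-\dim\tau_i,\qquad c_E=\dim\bsigma_\omega(E)-\dim\bsigma(E),
\]
and $d(\omega)=\sum_id_i$, $c(\omega)=\sum_Ec_E$. We write $K(\omega)$ and
$K_B(\omega)$ for the groups $K$ and $K_B$ of $\omega$, split along $\bE$.
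\end{definition}

Unwinding the definitions,
\begin{equation}\label{eq:Msch}
\fM^\sch=\prod_i\fM(\cX,\tau_i)\times_{\prod_E\ul\cX^2}\prod_E\ul X .
\end{equation}
A point consists of maps $f_i$, points $x_E\in X$, and isomorphisms of the image of
$x_E$ in $\cX$ with the images of $p_E$ and $p'_E$. The composite isomorphisms glue
the maps $\ul f_i$, because a nodal curve is a push-out in the category of
algebraic stacks \cite[App.~A]{AGV}. So we obtain a schematic gluing with target
$\cX$. Forgetting the $x_E$ in this way is a smooth morphism, being a base change
of $\prod_E\ul X\to\prod_E\ul\cX$.

For a scheme $S\to\fM^\sch$, the space of gluings $W$ classifies weakly
$\tau$-marked maps. By (M1),
\begin{equation}\label{eq:nil}
S\times_{\fM^\sch}\fM^\ev(\cX,\tau)\ \text{ is cut out in $W$ by a nilpotent ideal.}
\end{equation}
Let $\fS_\omega\subseteq\fM^\sch$ be the locus where each $f_i$ has type
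$\omega_i$. The expected dimension of $\fM^\sch$ is
\[
n:=\dim\fP-\sum_E\dim X_{\bsigma(E)} .
\]

\begin{proposition}\label{prop:strata}
Let $\omega$ be a matching type.
\begin{enumerate}
\item $\fS_\omega$ is non-empty, of pure dimension $n-d(\omega)+c(\omega)$. The
open substack $\fS_\tau$ is reduced, and its closure contains the image of $\phi$.
\item A $\kk$-point of $\fS_\omega$ lies in the image of $\phi$ if and only if
$\omega$ is realizable and $\ob=1$.
\item The values of $\ob$ on $\kk$-points of $\fS_\omega$ are exactly the elements
of the group $\Hom(K(\omega)/K_B(\omega),\kk^\times)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:Msch}, the map $\fS_\omega\to\prod_iU_{\omega_i}$ is a base change
of the product of the maps
\[
X^\circ_\sigma\longrightarrow BT_\sigma\longrightarrow BT_\sigma\times BT_\sigma,
\qquad\sigma=\bsigma_\omega(E).
\]
Each of these is smooth and surjective, of relative dimension
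$\dim X+\dim T_\sigma=2\dim X-\dim X_\sigma$. On the other hand, $\fP$ has relative
dimension $2|\bE|\dim X$ over $\prod_i\fM(\cX,\tau_i)$. Non-emptiness, the
dimension and reducedness now follow from (M1) and (M2). The maps of type $\tau$
are dense in $\fM^\ev(\cX,\tau)$, and $\phi$ sends them to $\fS_\tau$.

(2) This follows from \eqref{eq:nil} and Theorem \ref{thm:point}.

(3) The values lie in this group by Corollary \ref{cor:transverse}. Take any point
of $\fS_\omega$, and change the isomorphism at each $p_E$ by an element
$t_E\in T_{\bsigma_\omega(E)}$. By \eqref{eq:ob}, this multiplies $\ob$ by the
restriction of the character $(t_E)_E$, or of its inverse, along the injection
\[
K(\omega)/K_B(\omega)\longrightarrow\bigoplus_EP^\gp_{\bsigma_\omega(E)}/\ZZ\delta .
\]
Since $\kk^\times$ is divisible, every character of the subgroup is such a
restriction.
\end{proof}

\subsection{The gluing formula}

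Call a set $\cT$ of matching types \emph{open} if it contains $\tau$ and every
matching type which is a contraction of a member. Then
$\fU_\cT=\bigcup_{\omega\in\cT}\fS_\omega$ is open in $\fM^\sch$, by (M2).

\begin{theorem}\label{thm:sufficient}
Suppose the gluing strata are non-singular, and let $\cT$ be open. The following
are equivalent.
\begin{enumerate}
\item The image of $\phi$ contains $\fU_\cT$.
\item Every $\omega\in\cT$ is realizable and transverse over $B$.
\item $\tau$ is transverse over $B$, and $d(\omega)>c(\omega)$ for all
$\omega\in\cT\smallsetminus\{\tau\}$.
\end{enumerate}
If they hold, then over every open substack of $\fU_\cT$ of finite type,
\begin{equation}\label{eq:artin}
\phi_*[\fM^\ev(\cX,\tau)]=\mu\cdot\Delta^![\fP].
\end{equation}
If moreover $\cT$ contains the types of all points of $\scrM^\sch(X,\btau)$, then
\eqref{eq:formula} holds.
\end{theorem}

\begin{proof}
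The image of $\phi$ is closed, so (1) can be tested on $\kk$-points. Parts (2) and
(3) of Proposition \ref{prop:strata} then show that (1) and (2) are equivalent. If
they hold, every other stratum of $\fU_\cT$ lies in the boundary of $\fS_\tau$, and
so has dimension less than $n$. This gives (3).

Assume (3). Since $\Delta$ is a regular embedding and $\fP$ is pure-dimensional,
every irreducible component of $\fU_\cT$ has dimension at least $n$. The strata
other than $\fS_\tau$ have smaller dimension, and are locally finite in number. So
$\fS_\tau$ is dense in $\fU_\cT$. It lies in the image of $\phi$, by
transversality. This gives (1).

As $\fU_\cT$ has pure dimension $n$, both sides of \eqref{eq:artin} are
combinations of its irreducible components. We may therefore compare them over
$\fS_\tau$. There the intersection with $\Delta$ is proper and reduced, so
$\Delta^![\fP]=[\fS_\tau]$ by \cite[Prop.~7.1]{Fu}.

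It remains to see that $\phi$ has degree $\mu$ over $\fS_\tau$. Let $S\to\fS_\tau$
be a smooth chart. Then $S$ is reduced with constant ghost sheaf, so $\alpha$
vanishes on all non-units and Lemma \ref{lem:hollow} applies locally. The
obstruction is trivial at each closed point, and hence on $S$. Thus $W_\red$ is
finite \'etale of degree $\mu$ over $S$. The scheme in \eqref{eq:nil} is smooth
over the reduced stack $\fM^\ev(\cX,\tau)$, so it equals $W_\red$. This proves
\eqref{eq:artin}.

For the last statement, replace $\fP$ by an open substack of finite type which
contains the image of $\hat\varepsilon$ and misses the closed set
$\fM^\sch\smallsetminus\fU_\cT$. Apply the virtual pull-back $\hat\varepsilon^!$ to
\eqref{eq:artin}. It commutes with $\phi_*$ and $\Delta^!$, see
\cite[Thms.~4.1, 4.3]{Man} and \cite[Thm.~5.19]{ACGSII}. We obtain
\eqref{eq:formula}.
\end{proof}

\begin{remark}
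If the evaluation map is flat, then $d(\omega)\ge2c(\omega)$ by
\cite[Thm.~5.3]{Gr}, since each edge has two legs. Also $d(\omega)>0$ for
$\omega\ne\tau$. So flatness implies the inequality in (3). With Remark
\ref{rem:compare}, this shows that Theorem \ref{thm:sufficient} contains the gluing
formulae of \cite[Thms.~5.5, 5.9]{Gr}.
\end{remark}

\section{The exact range of the gluing formula}\label{sec:range}

We now take $\cT$ to be the set of all matching types, and study the condition
\begin{equation}\label{eq:ineq}
d(\omega)>c(\omega)\quad\text{for every matching type }\omega\ne\tau .
\end{equation}
We shall specify types by drawing tropical maps with rational vertices. Edges are
straight segments inside cones, with any integral contact order in their direction,
and new vertices have genus zero. When $B$ is the standard log point, all vertices
are placed in $\delta^{-1}(1)$. Types obtained like this are realizable over $B$,
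since no balancing condition applies to maps to $\cX$.

\subsection{An extra component}

When \eqref{eq:ineq} fails, $\fM^\sch$ has extra components. Those of excess
dimension need not contribute visibly to $\Delta^![\fP]$. The point of the next
lemma is that there is always one of exactly the expected dimension.

\begin{lemma}\label{lem:equality}
If \eqref{eq:ineq} fails, there is a matching type $\omega\ne\tau$ with
$d(\omega)=c(\omega)$, such that $d(\omega')\ge c(\omega')$ for every matching
contraction $\omega'$ of $\omega$.
\end{lemma}

\begin{proof}
Among the matching types $\omega\ne\tau$ with $d\le c$, choose one with $d$ minimal,
and subject to this with $c$ minimal. A proper contraction has smaller $d$, so it is
$\tau$ or satisfies $d>c$. It remains to exclude $d(\omega)<c(\omega)$. For this it
is enough to lower $c$ by one without changing $d$.

Choose $E$ with $c_E>0$, and a facet $\sigma'$ of $\sigma:=\bsigma_\omega(E)$
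containing $\bsigma(E)$. Let $L$ be one of the two legs of $E$, attached to the
vertex $v$ of $\omega_i$. Take a rational tropical map $h$ of type $\omega_i$. The
vector $\bu(L)$ is tangent to $\sigma'$, while $h(L)$ meets the interior of
$\sigma$. Hence $h(v)\in\sigma\smallsetminus\sigma'$.

Place a new vertex $v'$ at an interior point of $\sigma'$, join it to $v$, and move
$L$ from $v$ to $v'$. In the new type, $L$ has cone $\sigma'$. The new type still
contracts to $\tau_i$, because $\sigma'\supseteq\bsigma(E)$. The new edge is
transverse to $\sigma'$, so its length is determined by the position of $v$. Every
map of type $\omega_i$ near $h$ extends in this way. Thus the dimension has not
changed. Doing the same at the other leg of $E$ gives the required matching type.
\end{proof}

\begin{proposition}\label{prop:extra}
Suppose that $\tau$ is not transverse over $B$, or that \eqref{eq:ineq} fails. Then
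there is a non-empty open substack $\fV\subseteq\fM^\sch$ of pure dimension $n$
which misses the image of $\phi$. Whether a point lies in $\fV$ depends only on its
schematic gluing with target $\cX$, and not on the points $x_E$.
\end{proposition}

\begin{proof}
In the first case, remove the image of $\phi$ from $\fS_\tau$. The result is
non-empty by Proposition \ref{prop:strata}.

In the second case, take $\omega$ as in Lemma \ref{lem:equality}, and let $\cT$ be
the finite set of its matching contractions. Every stratum of $\fU_\cT$ has
dimension at most $n$, and $\fS_\omega$ has pure dimension $n$. Let $\fV$ be the
complement in $\fU_\cT$ of the closures of the strata other than $\fS_\omega$. These
closures meet $\fS_\omega$ in dimension less than $n$, so $\fV$ is dense in
$\fS_\omega$. It misses the closure of $\fS_\tau$, and hence the image of $\phi$.

The strata and the image of $\phi$ are preimages under the smooth morphism
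forgetting the $x_E$. So are the closures of the strata, since this morphism is
open. This gives the last claim.
\end{proof}

\subsection{Projective targets}

To turn these phenomena into statements about stable maps, we need targets to which
every curve in the Artin fan lifts.

\begin{definition}\label{def:origin}
We say that $\Sigma(X)$ is \emph{of toric origin} if it is isomorphic over
$\Sigma(B)$ to $\Sigma(V)$, where $V$ is one of the following.
\begin{enumerate}
\item A projective toric variety with its toric log structure.
\item A non-singular projective toric variety, with the log structure defined by
some of its toric divisors.
\item The fibre over $0$, with the induced log structure, of a projective toric
morphism onto $\mathbb{A}^1$ with connected fibres. Here $B$ is the standard log
point.
\end{enumerate}
\end{definition}

\begin{example}
Let the log structure of $X$ come from a simple normal crossings divisor
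$D_1+\cdots+D_m$ whose non-empty intersections are connected. Then $\Sigma(X)$ is a
fan of faces of $\RR^m_{\ge0}$. Start with the fan of $(\PP^1)^m$, and
star-subdivide the faces of $\RR_{\ge0}^m$ not in $\Sigma(X)$, in order of
decreasing dimension. The result is a non-singular projective fan. Its cones
spanned by subsets of $e_1,\ldots,e_m$ are exactly those of $\Sigma(X)$. So
$\Sigma(X)$ is of toric origin, by case (2).
\end{example}

The following construction approximates a classifying stack by a projective
variety, in the spirit of Totaro \cite{To}.

\begin{lemma}\label{lem:lift}
If $\Sigma(X)$ is of toric origin, there is a target $X'$ with the same
tropicalization and the following property. Let $\ul C$ be a pre-stable curve over
$\kk$, let $\nu:\ul{\widetilde C}\to\ul C$ be a partial normalization, and let $Z$
be a divisor of smooth points on $\ul{\widetilde C}$. Then every morphism from
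$\ul C$ to the relative Artin fan $\ul\cX'$ lifts to a finite morphism
$\ul f:\ul C\to\ul X'$ such that
\[
H^1\big(\ul{\widetilde C},\nu^*\ul f^*\Theta_{X'/B}(-Z)\big)=0 .
\]
\end{lemma}

\begin{proof}
Take $V$ as in Definition \ref{def:origin}. Let $T=\GG_m^m$ be its dense torus, or
in case (3) the torus of the general fibre. In case (2), let $V^\circ\subseteq V$ be
the complement of the unused toric divisors. Otherwise put $V^\circ=V$. In each case
$[V^\circ/T]$ is the relative Artin fan of $V$.

Put $Y=(\PP^1\times\PP^1)^m$, and let $Y\to BT$ classify the line bundles
$\cO(1,-1)$ on the $m$ factors. Define
\[
X'=[V/T]\times_{BT}Y .
\]
This is a Zariski locally trivial bundle over $Y$ with fibre $V$. It is projective,
as $V$ has a $T$-linearized ample bundle. Its strata are bundles over $Y$ with
fibres the strata of $V$. So $X'$ is a target with $\Sigma(X')=\Sigma(V)$ and
$\cX'=[V^\circ/T]$, and it contains $\cX'\times_{BT}Y$ as an open subset.

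A morphism $\ul C\to\ul\cX'$ induces $\ul C\to BT$, that is, line bundles
$L_1,\ldots,L_m$. We need only lift this map to $Y$. Let $H$ be a high power of an
ample bundle on $\ul C$. Then $H$ and each $L_j\otimes H$ are ample and generated
by two sections. These sections give a finite morphism $\ul C\to Y$ under which the
$j$th copy of $\cO(1,-1)$ pulls back to $L_j$. This defines $\ul f$.

On the open subset above, $\Theta_{X'/B}$ is the pull-back of the relative tangent
bundle of $Y\to BT$. The corresponding $T$-torsor over $Y$ is a quotient of
$(\mathbb{A}^2\smallsetminus0)^{2m}$ by a subtorus of $\GG_m^{2m}$. So this tangent
bundle is a quotient of the sum, over the $m$ factors, of
$\cO(1,0)^{\oplus2}\oplus\cO(0,1)^{\oplus2}$. Hence $\ul f^*\Theta_{X'/B}$ is a
quotient of a sum of copies of $H$ and the $L_j\otimes H$. As $H^1$ is right exact
on a curve, the vanishing holds for $H$ sufficiently ample.
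\end{proof}

Since $X'\to\cX'$ is strict, the lemma lifts every schematic gluing of basic maps to
$\cX'$ over $\kk$ to a schematic gluing of basic maps to $X'$. The lifted maps
contract no component, so they are stable. They have the same types and, by
\eqref{eq:ob}, the same obstruction. Proposition \ref{prop:strata}(3) now gives the
converse to Corollary \ref{cor:transverse}.

\begin{corollary}\label{cor:converse}
Every element of $\Hom(K/K_B,\kk^\times)$ is the obstruction of a schematic gluing
of maps to $\cX$ of types $\tau_1,\ldots,\tau_r$. If $\Sigma(X)$ is of toric origin,
the same holds for stable maps to $X'$. In either setting, $W$ is non-empty for all
such maps if and only if $\tau$ is transverse over $B$.
\end{corollary}

\begin{theorem}\label{thm:range}
Suppose the gluing strata are non-singular. The following are equivalent.
\begin{enumerate}
\item $\tau$ is transverse over $B$ and \eqref{eq:ineq} holds.
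\item $\phi$ is surjective.
\item The identity \eqref{eq:artin} holds over every open substack of $\fM^\sch$ of
finite type.
\end{enumerate}
They imply, and if $\Sigma(X)$ is of toric origin are equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item The formula \eqref{eq:formula} holds for every target with tropicalization
$\Sigma(X)\to\Sigma(B)$ and every decoration of $\tau$.
\end{enumerate}
The implications from (3) and (4) to (1) remain true if $\mu$ is replaced by any
non-zero number.
\end{theorem}

\begin{proof}
Condition (1) and the non-singularity of the gluing strata depend only on the
tropicalization. So Theorem \ref{thm:sufficient} shows that (1) is equivalent to (2)
and implies (3) and (4).

Suppose (1) fails, and take $\fV$ as in Proposition \ref{prop:extra}. Over a
non-empty open substack of $\fV$ of finite type, the left side of \eqref{eq:artin}
is zero. The intersection with $\Delta$ is proper there. So $\Delta^![\fP]$ is a
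combination of the irreducible components with positive coefficients
\cite[Prop.~7.1]{Fu}. A non-zero cycle of top dimension is non-zero in the Chow
group. Thus (3) fails.

Suppose also that $\Sigma(X)$ is of toric origin. Apply Proposition
\ref{prop:extra} to the target $X'$ of Lemma \ref{lem:lift}, and choose a
$\kk$-point of $\fV$. Lift its schematic gluing to $X'$ by that lemma, with
$Z=\sum_E(p_E+p_E')$. The curve classes of the lift define a decoration $\btau$, and
the lift is a point $\xi\in\scrM^\sch(X',\btau)$. It lies over $\fV$, by the last
statement of Proposition \ref{prop:extra}.

The obstruction space of $\hat\varepsilon$ vanishes at $\xi$. So near $\xi$ the map
$\hat\varepsilon$ is smooth, and $\prod_i[\scrM(X',\btau_i)]^\virt$ is the ordinary
fundamental class. By smoothness, the intersection with $\Delta$ is still proper
near $\xi$. On a small open neighbourhood of $\xi$, the right side of
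\eqref{eq:formula} is therefore a non-zero cycle of top dimension. This
neighbourhood misses the image of $\phi'$, so the left side restricts to zero. Thus
(4) fails. The value of $\mu\neq0$ played no role.
\end{proof}

\subsection{Corners and circuits}

We now make \eqref{eq:ineq} explicit. Say that $\tau$ has \emph{no corners} if no
gluing stratum contains a stratum of codimension two in it. Each gluing stratum is
then non-singular, and its boundary is a disjoint union of divisors. Let
$\overline G$ be the graph with vertices $1,\ldots,r$ and edges $\bE$, obtained by
contracting the other edges of $G$.

\begin{definition}\label{def:circuit}
Suppose $\bE=E(G)$. Two strata contained in $\partial X_{\bsigma(v)}$ are
\emph{linked at $v$} if one of the following holds:
\begin{enumerate}
\item[(a)] they lie in the same connected component of $\partial X_{\bsigma(v)}$;
\item[(b)] $\bg(v)>0$ and $\dim X_{\bsigma(v)}<\dim X$.
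\end{enumerate}
This is an equivalence relation. Define a finite graph $\partial G$ over $G$ as
follows. Its vertices over $v$ are the classes of strata linked at $v$. Its edges
over $E$ are the irreducible components $F$ of $\partial X_{\bsigma(E)}$, and $F$
joins its own classes at the two ends of $E$. A \emph{boundary circuit} is a cycle
in $\partial G$, possibly a loop, whose edges lie over distinct edges of $G$.
\end{definition}

\begin{theorem}\label{thm:explicit}
\begin{enumerate}
\item If \eqref{eq:ineq} holds, then $\tau$ has no corners.
\item If $\overline G$ is a tree and $\tau$ has no corners, then \eqref{eq:ineq}
holds.
\item If $\bE=E(G)$, then \eqref{eq:ineq} holds if and only if $\tau$ has no corners
and no boundary circuit.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step I.} \emph{Corners.} Suppose $\sigma\supseteq\bsigma(E)$ has dimension
$\dim\bsigma(E)+2$. For each of the two legs $L$ of $E$, place a new vertex in the
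interior of $\sigma$, join it to the vertex of $L$, and move $L$ to the new vertex.
Each operation adds one parameter, the length of the new edge. We obtain a matching
type with $d=c=2$. This proves (1).

From now on $\tau$ has no corners, so $c_E\in\{0,1\}$ for every matching type. Since
$d(\omega)>0$ for $\omega\ne\tau$, we need only test \eqref{eq:ineq} when
$c(\omega)>0$.

\medskip
{\bf Step II.} \emph{Trees.} If $\overline G$ is a tree, the edges with $c_E=1$ span
a forest, which has more than $c(\omega)$ vertices. At each such vertex $i$ we have
$\omega_i\ne\tau_i$, so $d_i\ge1$. This proves (2).

\medskip
{\bf Step III.} \emph{A circuit violates the inequality.} Now let $\bE=E(G)$. The
piece $\tau_v$ has one vertex, and its cone is $\gamma:=\bsigma(v)$. Take a boundary
circuit. At a vertex of the circuit over $v$, we are given two legs $L,L'$ of
$\tau_v$. We are also given cones $\sigma,\sigma'$ having $\bsigma(L),\bsigma(L')$ as
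facets, with $X_\sigma$ and $X_{\sigma'}$ linked at $v$. We claim that $L$ and $L'$
can be moved into $\sigma$ and $\sigma'$ at the cost of a single parameter.

Choose a face $\rho$ of $\sigma$ which has $\gamma$ as a facet and is not contained
in $\bsigma(L)$. Choose $\rho'\subseteq\sigma'$ similarly. If $L$ is attached at a
point $y_0\in\Int\rho$, then its cone is $\sigma$. Indeed, for small $\epsilon>0$,
the point $y_0+\epsilon\bu(L)$ is the sum of an interior point of $\rho$ and an
interior point of $\bsigma(L)$, and no proper face of $\sigma$ contains both. Place
$v$ at a point $y\in\Int\gamma$.

Suppose the strata are linked and (b) of Definition \ref{def:circuit} fails. Then
the divisors $X_\rho$ and $X_{\rho'}$ of $X_\gamma$ lie in the same connected
component of $\partial X_\gamma$. The edge graph of a polytope is connected. So
there are distinct cones $\rho=\rho_0,\ldots,\rho_k=\rho'$ having $\gamma$ as a
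facet, such that any two consecutive ones are facets of a common cone. Draw a path
from $v$ through new vertices $w_j\in\Int\rho_j$, for $0\le j\le k$. Move $L$ to
$w_0$ and $L'$ to $w_k$. For $j\ge1$, the edge arriving at $w_j$ is transverse to
$\rho_j$, so its length is determined by the position of $w_{j-1}$. The only new
parameter is the length of the first edge.

Suppose instead that (b) holds. Then we can place a new vertex $v'$ at a second point
$y'\in\Int\gamma$. Take new vertices $w\in\Int\rho$ and $w'\in\Int\rho'$, and join
each of them to both $v$ and $v'$. Lower the genus of $v$ by one, and move $L$ to $w$
and $L'$ to $w'$. The position of $v$ and the length of $vw$ determine the positions
of $w$ and then $v'$. They determine $w'$ too, because the two edges at $w'$ have
independent directions. This proves the claim.

Perform this operation at each vertex of the circuit, leaving all other legs at their
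original vertices. In case (b) there is only one vertex of $\partial G$ over $v$, so
the genus is lowered at most once. We obtain a matching type $\omega\ne\tau$. Here
$c(\omega)$ is the number of edges of the circuit, and $d(\omega)$ is at most the
number of its vertices. So \eqref{eq:ineq} fails.

\medskip
{\bf Step IV.} \emph{Without circuits the inequality holds.} Let $\omega$ be a
matching type with $c(\omega)>0$. Each $E$ with $c_E=1$ gives an edge
$X_{\bsigma_\omega(E)}$ of $\partial G$. If there is no boundary circuit, these edges
span a forest. Let $k_v$ be the number of its vertices over $v$, so that
$\sum_vk_v>c(\omega)$. It is enough to prove $d_v\ge k_v$. This is clear if
$k_v\le1$, so assume $k_v\ge2$. Then (b) fails at $v$, and the classes at $v$ are the
connected components of $\partial X_\gamma$.

Call a vertex of $\omega_v$ \emph{inner} if its cone is $\gamma$. A leg with $c_E=1$
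is attached to a vertex which is not inner, and the stratum of that vertex contains
$X_{\bsigma_\omega(E)}$. Remove the legs and the inner vertices from the graph of
$\omega_v$, and call the connected components of what remains \emph{branches}. The
strata of the vertices of one branch lie in one connected component of
$\partial X_\gamma$. Hence there are at least $k_v$ branches. As the graph is
connected, there is an inner vertex $w_0$, and every branch contains an edge.

Take a tropical map $h$ of type $\omega_v$. We deform it to a map $h'$ by choosing
$h'(w_0)\in\gamma$ near $h(w_0)$, and a factor $t_b$ near $1$ for each branch $b$. The
closure of $b$ is moved by
\[
x\longmapsto h'(w)+t_b\,(x-h(w)),
\]
where $w$ is an inner vertex adjacent to $b$. This formula preserves the linear span
of every cone containing $\gamma$. Since (b) fails, there are two cases. If
$\bg(v)=0$, the graph is a tree, and we apply the formula branch by branch, working
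away from $w_0$. If $\dim X_\gamma=\dim X$, all inner vertices have the same image
under $h$, and we give them all the same image under $h'$. In both cases $h'$ is well
defined and has type $\omega_v$. The parameters can be recovered from $h'$, so
$\dim\omega_v\ge\dim\gamma+k_v$, as required.
\end{proof}

\begin{example}
In the classical degeneration formula the gluing strata have no boundary, so there
are neither corners nor circuits. Next take a semistable degeneration of surfaces.
Let $\tau$ have its vertices in components with connected boundary, and its edges in
double curves which each contain a triple point. Split all edges. Then there are no
corners, and every cycle of $G$ lifts to a boundary circuit. So \eqref{eq:ineq} holds
exactly when $G$ is a tree.
\end{example}

\section{Which schemes occur as spaces of gluings}\label{sec:universal}

We finish by showing that Theorem \ref{thm:point} is the only constraint on $W$. The
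graph used below, two paths with a common end, is taken from Corrigan, Nabijou and
Simms \cite{CNS}, who used it to realize every toric monoid as a basic monoid. We
must also control the ideal and the torsion group.

\begin{theorem}\label{thm:universal}
Let $Q\ne0$ be a sharp fs monoid, $I\subset Q$ a proper ideal with finite complement,
and $A$ a finite abelian group. Then $D(A)\times\Spec\kk[Q]/(I)$ is the space of
gluings of two stable punctured maps of genus zero to a projective simple normal
crossings pair. They can be chosen to be glued at one point, with the gluing
tropically transverse.
\end{theorem}

\begin{proof}
Choose $g_1,\ldots,g_l\in I\times A$ which generate the group $Q^\gp\oplus A$, and
whose first components $\bar g_j$ generate the ideal $I$. This is possible because
$I\times A$ is non-empty and stable under adding elements of $Q\oplus A$. Let
$\Lambda$ be the kernel of the surjection
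\[
\ZZ^l\oplus\ZZ^l\longrightarrow Q^\gp\oplus A,\qquad
(a,a')\longmapsto\sum_j(a_j+a'_j)g_j .
\]
It contains the primitive vector $(1,\ldots,1,-1,\ldots,-1)$. Extend this vector to a
basis of $\Lambda$, and add large multiples of it to the other basis vectors. We
obtain a basis $(a_k,-b_k)$, $1\le k\le m$, in which all entries $a_{kj},b_{kj}$ are
positive. Put $u_j=(a_{kj})_k$ and $u'_j=(b_{kj})_k$ in $\ZZ^m_{>0}$.

View $\RR^m_{\ge0}$ as a cone in the fan of $\PP^m$. Let $G$ consist of two paths of
$l$ edges with a common final vertex, all vertices having genus zero. The two initial
vertices have cone $0$, and all other vertices and edges have cone $\RR^m_{\ge0}$.
The contact orders are $u_1,\ldots,u_l$ along the first path and
$u_1',\ldots,u_l'$ along the second. This type $\tau$ is realizable. Indeed, for $s$
in the interior of $Q^\vee_\RR$, give the $j$th edge of both paths the length
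$\langle s,\bar g_j\rangle>0$. The ends then agree, because
$\sum_j(a_{kj}-b_{kj})g_j=0$ for every $k$.

Split the last edge of the first path. The edge lengths of the two pieces are
unconstrained, so $Q_1=\NN^{l-1}$, $Q_2=\NN^l$ and $P=\NN^{2l}$. We have
\[
\Psi(\ell,\ell')=\sum_j\ell_ju_j-\sum_j\ell'_ju'_j,
\]
so $\Psi^t$ is the inclusion of $\Lambda$. Thus $K=0$ and
$\coker\Psi^t=Q^\gp\oplus A$, and the generators of $P$ map to the $g_j$. Each
extremal ray of $Q$ meets $I$ and, being a face, contains some $\bar g_j$. So the
saturation of the image of $P$ in $Q^\gp$ is $Q$, and $P\smallsetminus\{0\}$ generates
the ideal $I$.

By Corollary \ref{cor:converse}, there are stable maps of the two split types which
glue schematically. Their target is the $\PP^m$-bundle $X'$ of Lemma \ref{lem:lift},
which is a simple normal crossings pair. Theorem \ref{thm:point} now gives the
result.
\end{proof}

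\end{document}
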